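\documentclass[english]{scrartcl}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{\LARGE Almost Global Formation Shape Control with Distance-Only Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider point agents that have to attain prescribed distances along the edges of a graph and that sense nothing but these distances. Suttner and Sun proved that infinitesimally rigid target formations can be stabilized locally, at an algebraic rate. We construct a bounded, memoryless, time-varying control law that steers almost every initial configuration to a target formation. The result holds in every dimension, for every connected graph with at least three vertices, for all realizable positive distances, and for all body frames and clock offsets. No rigidity is assumed. If one threshold is chosen small enough, the target set is also locally uniformly asymptotically stable, and in that situation an exceptional set of initial configurations is unavoidable. A variant with nonuniform stability needs no tuning at all. Exponential convergence is possible precisely under a linear error bound, which is weaker than infinitesimal rigidity.
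\end{abstract}

\section{Introduction}

In distance-based formation control, the agents are the vertices of a graph, and each edge carries a desired length. Every agent has to choose its velocity from what it senses about its neighbors, so that all edges attain their desired lengths. We are interested in the weakest natural form of sensing, in which an agent measures only the current lengths of its own edges.

With measurements of relative positions, gradient descent solves the problem locally \cite{Krick,OhAhn}, but it can have stable undesired equilibria. Chen, Belabbas and Ba\c{s}ar \cite{Chen} obtained convergence from almost every initial configuration for triangulated Laman graphs in the plane, and they describe the case of general rigid graphs as open. A modified gradient law for global stabilization was proposed in \cite{Tian} and refuted in \cite{Trinh}. Very recently, Zhao, Wu and Garcia de Marina \cite{Zhao} proved almost global convergence on arbitrary connected graphs. Their controller works in the plane and has internal phase states.

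Less is known when only distances are sensed. The methods in \cite{Cao,Jiang} reconstruct relative positions from stored data and rely on a common clock. Suttner and Sun \cite{SS18} removed both requirements by means of Lie bracket approximations \cite{Duerr}. Their main theorem assumes that all target formations are infinitesimally rigid. It gives local uniform asymptotic stability for arbitrary distinct dither frequencies, with edge errors of order $t^{-1/2}$. For double integrators, they later proved local practical exponential stability \cite{SS19}. The concluding section of \cite{SS18} raises the possibility of global stabilization by a superposition with the gradient law, which would use relative positions.

We show that distances alone suffice for almost global stabilization, without communication, stored data or synchronization. Our main result, Theorem~\ref{thm:main}, improves the theorem of \cite{SS18} in three ways.
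\begin{itemize}
\item The domain of attraction contains an open set of full Lebesgue measure.
\item The rigidity assumption is removed, for the local as well as for the global statement.
\item Under a linear error bound, and in particular under the assumption of \cite{SS18}, the convergence can be made exponential.
\end{itemize}
Proposition~\ref{prop:sharp} shows that, in natural classes of feedback laws, neither the null set nor the error bound can be removed. The global statement is qualitative, and the transients of our law can be extremely long.

The law has two parts. Near the target set it is a Lie bracket stabilizer as in \cite{SS18}, with the generating functions $\sqrt{y}\cos\log y$ and $\sqrt{y}\sin\log y$ known from extremum seeking \cite{SD17,GZE}. Away from the target set, the agents execute a sequence of search programs. In a successful program, the two ends of a violated edge travel far away from the other agents. The team then builds a very large copy of a target formation by open-loop motions, and finally shrinks this copy under feedback. Three ingredients have precedents elsewhere. The \L{}ojasiewicz inequality was applied to gradient formation control in \cite{OhAhn}. The periodic feedback that keeps the traveling pair together is related to sliding mode extremum seeking \cite{Drakunov}. Running through a dense set of guesses is the idea behind universal adaptive stabilizers \cite{Martensson}.

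Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:gradient} provides gradient estimates. The control law and the main theorem are stated in Section~\ref{sec:control}. Sections~\ref{sec:local} and~\ref{sec:global} contain the local and the global part of the proof. Section~\ref{sec:comparison} discusses optimality and related work, and Section~\ref{sec:conclusions} lists what remains open.

\section{Basic definitions and notation}\label{sec:notation}

Throughout, $n\geq1$, and $G=(V,E)$ is a connected undirected graph with $V=\{1,\ldots,N\}$ and $N\geq3$. Each edge $ij$ has a desired length $d_{ij}>0$. The smallest and the largest of these lengths are $d_-$ and $d_+$. For a \emph{configuration} $p=(p_1,\ldots,p_N)\in\R^{nN}$, put
\[
r_{ij}:=\|p_j-p_i\|,\qquad e_{ij}:=r_{ij}-d_{ij},\qquad
\eps_i:=\max_{j\colon ij\in E}|e_{ij}|,\qquad \eps:=\max_{i}\eps_i,
\]
and $e:=(e_{ij})_{ij\in E}$. The \emph{target set} is $Z:=\eps^{-1}(0)$, and we assume that it is not empty. Since $G$ is connected, every sublevel set of $\eps$ is compact modulo translations. On the set
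\[
\Omega:=\bigl\{p\ \big|\ \eps(p)<\tfrac12\min\{d_-,1/N\}\bigr\},
\]
the functions $e_{ij}$ are real analytic, and each of their derivatives is bounded.

We write $Xf:=(\D f)X$ for the Lie derivative of a function $f$ along a vector field $X$. Both may be complex-valued, and $\ii$ is the imaginary unit. Matrices carry the operator norm. The letters $c,C$ denote positive constants that may change from line to line. Solutions of differential equations are understood in the sense of Carath\'eodory.

\section{Error bounds and gradient estimates}\label{sec:gradient}

\subsection{Error bounds}

For $q\in Z$, the configurations congruent to $q$ form a closed submanifold $O_q$ of $\R^{nN}$. The formation $q$ is \emph{infinitesimally rigid} if the tangent space of $O_q$ at $q$ equals $\ker\D e(q)$; see \cite{Asimow}.

\begin{definition}
We say that the \emph{error bound} holds if there is $C>0$ such that $\operatorname{dist}(p,Z)\leq C\eps(p)$ whenever $\eps(p)$ is sufficiently small.
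\end{definition}

\begin{lemma}\label{lem:EB}
If every $q\in Z$ is infinitesimally rigid, then the error bound holds.
\end{lemma}
\begin{proof}
Let $p$ be close to $q\in Z$, and let $q'$ be a point of $O_q$ nearest to $p$. Then $v:=p-q'$ is orthogonal to $\ker\D e(q')$. Hence $\|\D e(q')v\|\geq c\|v\|$, where $c$ is independent of $q'\in O_q$ by Euclidean invariance. Taylor's formula gives $\|e(p)\|\geq c\|v\|-C\|v\|^2$. This proves the bound near $q$, and compactness modulo translations completes the proof.
\end{proof}

The error bound also holds for many flexible formations, for instance for all trees. It fails for a collinear triangle in the plane.

\subsection{Gradient estimates}

For $a\in\{1,2,3\}$, define the local and the global potentials
\[
\psi_i:=\sum_{j\colon ij\in E}e_{ij}^{2a},\qquad \psi:=\sum_{ij\in E}e_{ij}^{2a}.
\]
We have $\eps^{2a}\leq\psi\leq|E|\,\eps^{2a}$, and $\psi\leq1/8$ on $\Omega$. The gradients of $\psi$ and $\psi_i$ with respect to $p_i$ coincide.

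\begin{proposition}\label{prop:gradient}
There are $c>0$ and $\theta\in[1/2,1)$ such that $\|\nabla\psi\|\geq c\,\psi^{\theta}$ wherever $\eps$ is sufficiently small. Under the error bound, one can take $\theta=1-1/(2a)$.
\end{proposition}
\begin{proof}
The \L{}ojasiewicz inequality \cite{Loj} states that a real analytic function $f$ satisfies $\|\nabla f\|\geq c|f|^{\theta}$ near any of its zeros, for some $c>0$ and $\theta\in[1/2,1)$. Cover the compact set $Z\cap\{p_1=0\}$ by finitely many such neighborhoods for $f=\psi$, and take the largest exponent. Translation invariance and compactness give the first claim.

Assume the error bound. Let $q$ be a point of $Z$ nearest to $p$, and put $v:=p-q$. Then $\|v\|\leq C\eps(p)$, and Taylor's formula gives $\D e_{ij}(p)v=e_{ij}(p)+O(\eps(p)^2)$. For small $\eps$, it follows that
\[
\langle\nabla\psi,v\rangle\geq 2a\,\psi-C\eps^{2a+1}\geq\eps^{2a}.
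\]
Hence $\|\nabla\psi\|\geq c\,\eps^{2a-1}$.
\end{proof}

\section{Formation control}\label{sec:control}

\subsection{Problem description}

As in \cite{SS18}, the agents obey
\begin{equation}\label{eq:system}
\dot p_i=B_iu_i,\qquad i=1,\ldots,N,
\end{equation}
with inputs $u_i\in\R^n$ and constant body frames $B_i\in\mathrm{O}(n)$. At time $t$, the clock of agent $i$ reads $t+\tau_i$. The frames $B_i$ and the offsets $\tau_i\in\R$ are arbitrary and unknown. Agent $i$ knows its label, the labels of its neighbors, and the desired lengths of its own edges. Its input must be a function of its clock reading and of the current lengths $r_{ij}$ of these edges.

\subsection{Control law and main statement}

\paragraph{The stabilizer.} Fix $a\in\{1,2,3\}$, a gain $\mu>0$, pairwise distinct frequencies $\omega_{i,k}>0$, and phases $\varphi_{i,k}\in\R$. With $\bar\psi_i:=\min\{\psi_i,1\}$, let $S_i$ be the vector with components
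\begin{equation}\label{eq:S}
S_{i,k}(t,p):=\mu\sqrt{2\omega_{i,k}\,\bar\psi_i(p)}\;\cos\bigl(\omega_{i,k}t+\varphi_{i,k}+\log\bar\psi_i(p)\bigr),\qquad k=1,\ldots,n,
\end{equation}
where $S_{i,k}:=0$ if $\psi_i(p)=0$. The map $S_i$ is bounded, and it is Lipschitz in $p$ uniformly in $t$; see the proof of Lemma~\ref{lem:orders}. A solution of $\dot p_i=B_iS_i(t+\tau_i,p)$, $i\in V$, is called a \emph{pure trajectory}.

During a search program with \emph{threshold} $\rho$, agent $i$ applies
\begin{equation}\label{eq:blend}
u_i=\zeta_iS_i+(1-\zeta_i)W_i,\qquad \zeta_i:=\min\bigl\{1,\max\{0,\,2-2\eps_i/\rho\}\bigr\},
\end{equation}
with a \emph{search input} $W_i$ to be specified. Thus
\begin{equation}\label{eq:gate}
u_i=S_i\quad\text{if }\eps_i\leq\rho/2,\qquad\qquad u_i=W_i\quad\text{if }\eps_i\geq\rho .
\end{equation}

\paragraph{Designs.} A \emph{plan} for a graph is a continuous path $x\colon[0,\ell]\to\R^{nN}$ that consists of finitely many affine pieces, with rational break times and rational vertices. On each piece exactly one agent moves, at a speed of at most $1$. At every time of the closed piece, this agent must have a neighbor at a different position. By compactness, it then always has a neighbor at distance at least $c_x$, for some $c_x>0$.

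Let $w$ be the first standard basis vector of $\R^n$, and fix a countable dense subset of $\mathrm{O}(n)$.

\begin{definition}
A \emph{design} consists of the following data:
\begin{enumerate}[label=(\roman*)]
\item a connected graph $\hat G$ on $\{1,\ldots,\hat N\}$, where $\hat N\geq3$;
\item a list $(i_1,j_1),\ldots,(i_H,j_H)$ of oriented edges that contains every edge of $\hat G$, and in which consecutive edges have exactly one common vertex;
\item a plan $x\colon[0,\ell]\to\R^{n\hat N}$ for $\hat G$ with $x_k(0)=w$ for $k\in\{i_H,j_H\}$ and $x_k(0)=0$ for all other $k$;
\item an integer $M\geq2$ and a rational number $\beta\in(0,1/12]$;
\item for each vertex $i$, a matrix $\hat B_i$ from the fixed dense set and a rational number $\hat\tau_i$.
\end{enumerate}
\end{definition}
There are only countably many designs.

\paragraph{Programs.} A design and three numbers $\rho,\delta\in(0,1/8]$ and $\Delta\geq1$ determine a \emph{program}. Put $T_*:=2+(\beta\rho)^{-6}$ and $\Delta_0:=\Delta$. For $h=1,\ldots,H$, let
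\begin{equation}\label{eq:lengths}
L_h:=(\Delta_{h-1}+T_*)/\beta,\qquad \Delta_h:=\Delta_{h-1}+2(L_h+4)/\beta .
\end{equation}
Further, let $R:=L_H$, $\kappa:=200\,n(R+4)/\delta^2$, and
\[
\sigma(z):=\min\bigl\{1,\max\{0,(|z|-2\rho)/\delta\}\bigr\},\qquad
\gamma(\vartheta):=(\sin\vartheta,\sin2\vartheta,\ldots,\sin n\vartheta).
\]
Finally, let $\lambda_0:=R$ and $\lambda_{k+1}:=\max\{\lambda_k/(1+M^{-2}),\,1+1/M\}$. Let $J$ be the first index with $\lambda_J=1+1/M$.

The program starts at \emph{program time} $-1$. All search inputs vanish until program time $0$. Then four stages follow, which end at a program time $T$.
\begin{description}
\item[Stage 1 (escape).] There are $H$ consecutive slots, and slot $h$ has length $L_h+4$. Write $(i,j)=(i_h,j_h)$, and let $s$ be the time since the start of the slot. Then
\[
W_i=4\,\sigma(e_{ij})\,\gamma(\kappa r_{ij})\ \text{ for }s\in[1,L_h+3),\qquad
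W_j=\sigma(e_{ij})\,\hat B_j^{\top}w\ \text{ for }s\in[2,L_h+2).
\]
All search inputs that are not specified by these formulas are zero.
\item[Stage 2 (capture).] The length is $T_*$. For all $i$, we set $W_i=0$ during the first time unit and $W_i=S_i$ afterwards.
\item[Stage 3 (assembly).] The length is $R\ell$. At time $s$ after the start of the stage, $W_i=\hat B_i^{\top}\dot x_i(s/R)$.
\item[Stage 4 (shrinking).] There are steps $k=0,\ldots,J$, and step $k$ has length $\lambda_kM^{13}$. In this step, $W_i=S_i(t/\lambda_k,\,p/\lambda_k)$, where $t$ is the clock reading of agent $i$.
\end{description}
An agent that is not a vertex of $\hat G$ ignores the program. An agent sets $W_i=0$ whenever the program refers to an edge that it does not have.

\paragraph{The schedule.} Fix a sequence of designs in which every design occurs infinitely often. Let $\tau_m^*$ be the largest $|\hat\tau_i|$ in the $m$th design. Choose either
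\[
\text{\emph{constant thresholds} }\rho_m=\rho\in(0,1/8]\qquad\text{or}\qquad\text{\emph{vanishing thresholds} }\rho_m=\frac1{8m}.
\]
We define start times and programs recursively. Let $T_m$ and $\kappa_m$ denote the values of $T$ and $\kappa$ in program $m$, and put $t_1:=1$ and
\begin{gather*}
t_m:=t_{m-1}+T_{m-1}+\tau_{m-1}^*+\tau_m^*+m^7+1\qquad(m\geq2),\\
\Gamma_m:=\sum_{k\leq m}\frac1{\rho_k}+\sum_{k<m}\kappa_k,\qquad
\delta_m:=\tfrac18\exp(-m\Gamma_mt_m).
\end{gather*}
Program $m$ is given by the $m$th design and $(\rho,\delta,\Delta)=(\rho_m,\delta_m,mt_m)$.

The \emph{control law} is now the following. When the clock of agent $i$ reads $t_m+\hat\tau_i+s$ with $s\in[-1,T_m)$, the agent applies \eqref{eq:blend} for program $m$ at program time $s$. Here $\hat\tau_i$ is taken from the $m$th design. At all other times, it applies $u_i=S_i$. The stabilizer is always evaluated at the agent's clock reading.

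The programs of one agent do not overlap. The inputs are bounded by
\[
U:=\max\Bigl\{4\sqrt n,\ \max_{i\in V}\,\sup_{t,p}\|S_i(t,p)\|\Bigr\}.
\]
They are piecewise continuous in $t$, and Lipschitz in $p$ uniformly on bounded time intervals. Hence every initial condition determines a unique global solution of \eqref{eq:system}, which we call a \emph{trajectory}.

We consider three cases, each with its own rate function $\chi$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & assumption on the targets & parameters & $\chi(z,t)$\\\hline
(A) & none & $a=3$, any $\mu$ & $z\,(1+z^6t)^{-1/6}$\\
(B) & error bound & $a=2$, any $\mu$ & $z\,(1+z^2t)^{-1/2}$\\
(C) & error bound & $a=1$, $\mu$ sufficiently small & $z\,\ee^{-ct}$
\end{tabular}
\end{center}
In case (C), the bound on $\mu$ depends only on $n$, $G$, the $d_{ij}$ and the frequencies.

\begin{theorem}\label{thm:main}
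In each of the cases (A), (B), (C), there are constants $K,c,\rho_*>0$ such that the following holds for all frames, all clock offsets and every initial time $t_0\in\R$.
\begin{enumerate}[label=(\alph*)]
\item There is $\alpha_1>0$ such that every trajectory with $\eps(p(t_0))\leq\alpha_1$ converges to a point of $Z$ and satisfies
\begin{equation}\label{eq:rate}
\eps(p(t))\leq K\,\chi\bigl(\eps(p(t_0)),\,t-t_0\bigr)\qquad\text{for all }t\geq t_0 .
\end{equation}
For constant thresholds, $\alpha_1$ does not depend on $t_0$, the frames or the offsets.
\item Suppose that the thresholds are vanishing, or constant with $\rho\leq\rho_*$. Then there is an open set of initial configurations $p(t_0)$, whose complement in $\R^{nN}$ has Lebesgue measure zero, from which every trajectory converges to a point of $Z$. Each of these trajectories satisfies \eqref{eq:rate} with $t_0$ replaced by some later time.
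\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:EB}, part (a) in case (B) gives the rate of \cite{SS18} under a weaker assumption, again without any tuning. Case (A) with vanishing thresholds and, say, $\mu=1$ and $\omega_{i,k}=(i-1)n+k$ is a single control law for each dimension $n$. This law is almost globally convergent for all $G$ and $d_{ij}$, and no agent needs to know $G$, $N$ or a target formation.
\end{remark}

\section{Local asymptotic stability analysis}\label{sec:local}

This section concerns pure trajectories. Its goal is the following statement.

\begin{proposition}\label{prop:local}
In each of the cases (A), (B), (C), there are $\alpha\in(0,1)$, $c>0$ and $K\geq1$, independent of frames, offsets and $t_0$, with the following property. Every pure trajectory with $\eps(p(t_0))\leq\alpha$ converges to a point of $Z$, satisfies \eqref{eq:rate}, and satisfies
\begin{equation}\label{eq:decay}
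\eps(p(t))\leq K\min\bigl\{\eps(p(t_0)),\,(t-t_0)^{-1/6}\bigr\}\qquad\text{for all }t>t_0 .
\end{equation}
\end{proposition}

We absorb the offsets into the phases. For $l=(i,k)$, let $b_l\in\R^{nN}$ have the $k$th column of $B_i$ as its $i$th block and zeros elsewhere. These vectors form an orthonormal basis. On $\Omega$, put
\[
\phi_i:=\psi_i^{1/2+\ii},\qquad X_l:=\sqrt{\omega_l/2}\;\ee^{\ii\varphi_l}\,\phi_i\,b_l,\qquad X_{-l}:=\overline{X_l},\qquad \omega_{-l}:=-\omega_l,
\]
with $\phi_i:=0$ where $\psi_i=0$. Let $\Lambda$ be the set of all indices $\pm l$. Then pure trajectories in $\Omega$ solve
\begin{equation}\label{eq:affine}
\dot p=\mu\sum_{l\in\Lambda}\ee^{\ii\omega_lt}X_l(p).
\end{equation}
The constants $C$ in this section do not depend on $\mu$, the frames or the phases, unless stated otherwise.

\subsection{Boundedness properties}

We say that $f\colon\Omega\to\mathbb{C}$ has \emph{order} $k\geq1$ if it is locally Lipschitz and
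\[
|f(p)|\leq C\eps(p)^k,\qquad \limsup_{q\to p}\frac{|f(q)-f(p)|}{\|q-p\|}\leq C\eps(p)^{k-1}\qquad(p\in\Omega).
\]
Orders add under multiplication. Along \eqref{eq:affine} we have $\|\dot p\|\leq C\mu\eps^a$. Hence a function $f$ of order $k$ satisfies
\begin{equation}\label{eq:along}
\Bigl|\ddt f(p(t))\Bigr|\leq C\mu\,\eps(p(t))^{k-1+a}\qquad\text{for almost all }t.
\end{equation}

\begin{lemma}\label{lem:orders}
Let $l,l'\in\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item The function $X_l\psi$ is of class $C^1$ and has order $3a-1$, and $X_{l'}X_l\psi$ has order $4a-2$.
\item If $a\geq2$ and $f$ is a coordinate function, then $X_lf$ is of class $C^1$ and has order $a$, and $X_{l'}X_lf$ has order $2a-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a function $F$ on a Euclidean space has \emph{type} $k$ if $F(0)=0$, if $F$ is smooth away from $0$, and if $\|\D^{\nu}F(z)\|\leq C_\nu\|z\|^{k-\nu}$ for all $z\neq0$ and $\nu\geq0$. For $k\geq1$, such a function is Lipschitz on bounded sets. For $k\geq2$, it is of class $C^1$, and its partial derivatives have type $k-1$.

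Let $e^i:=(e_{ij})_{j\colon ij\in E}$, and let $g$ be smooth on $\Omega$ with bounded derivatives of all orders. Since $\eps_i\leq\eps<1$, the function $g\cdot F(e^i)$ has order $k$ if $F$ has type $k\geq1$. If $k\geq2$, then it is of class $C^1$, and its partial derivatives have order $k-1$.

As a function of $e^i$, $\phi_i$ is positively homogeneous of degree $a+2a\ii$, so it has type $a$. This also shows that \eqref{eq:S} is Lipschitz in $p$. For $l=\pm(i,k)$, the function $X_l\psi$ is a constant multiple of $\phi_i$ or $\overline{\phi_i}$ times
\[
\sum_{j\colon ij\in E}e_{ij}^{2a-1}\,\D e_{ij}\,b_{(i,k)}.
\]
It is therefore a sum of terms $g\cdot F(e^i)$ with $F$ of type $3a-1\geq2$. Likewise, $X_lf$ is such a term with $F$ of type $a$. Applying $X_{l'}$ takes one partial derivative and multiplies by a function of order $a$.
\end{proof}

\subsection{Averaging}

Let $f=\psi$, or let $a\geq2$ and $f$ be a coordinate function. Define the real-valued function
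\[
\tilde f(t,p):=f(p)-\mu\sum_{l}\frac{\ee^{\ii\omega_lt}}{\ii\omega_l}\,(X_lf)(p)+\mu^2\sum_{l'\neq-l}A_{l',l}(t)\,(X_{l'}X_lf)(p),
\]
where
\[
A_{l',l}(t):=\frac{\ee^{\ii(\omega_{l'}+\omega_l)t}}{\ii\omega_l\cdot\ii(\omega_{l'}+\omega_l)} .
\]
The denominators are nonzero because the frequencies are distinct. The next lemma is a form of the integration by parts used in \cite{SS18}.

\begin{lemma}\label{lem:averaging}
Along solutions of \eqref{eq:affine} in $\Omega$, we have almost everywhere
\[
\ddt\tilde f=-\mu^2\langle\nabla\psi,\nabla f\rangle+\mu^2\sum_{l'\neq-l}A_{l',l}(t)\,\ddt\bigl(X_{l'}X_lf\bigr).
\]
\end{lemma}
\begin{proof}
Differentiate $\tilde f$, which is allowed by Lemma~\ref{lem:orders}. Apart from the last sum in the claim, all terms cancel except $-\mu^2\sum_l(\ii\omega_l)^{-1}X_{-l}X_lf$. For $l=(i,k)$, let $\partial$ be the derivative in direction $b_l$. Where $\psi_i>0$, we have $\overline{\phi_i}\,\partial\phi_i=(\frac12+\ii)\,\partial\psi_i$, and so
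\[
X_{-l}X_lf-X_lX_{-l}f=\frac{\omega_l}2\bigl(\overline{\phi_i}\,\partial\phi_i-\phi_i\,\partial\overline{\phi_i}\bigr)\partial f=\ii\omega_l\,\partial\psi\,\partial f .
\]
Where $\psi_i=0$, the two ends of this equation vanish. Summation over the orthonormal basis $(b_l)$ gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

By Lemmas~\ref{lem:orders} and~\ref{lem:averaging} and by \eqref{eq:along},
\[
|\tilde\psi-\psi|\leq C\bigl(\mu\eps^{3a-1}+\mu^2\eps^{4a-2}\bigr),\qquad
\ddt\tilde\psi\leq-\mu^2\|\nabla\psi\|^2+C\mu^3\eps^{5a-3}.
\]
Proposition~\ref{prop:gradient} gives $\|\nabla\psi\|^2\geq c\,\eps^{4a\theta}$ for small $\eps$. We compare the exponents.
\begin{itemize}
\item In case (A), $5a-3=12>12\theta=4a\theta$, whatever the value of $\theta<1$ is.
\item In case (B), $5a-3=7>6=4a\theta$.
\item In case (C), both exponents equal $2$, and we take $\mu$ small.
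\end{itemize}
From now on $\mu$ is fixed, and constants may depend on it. In all three cases, there is a sublevel set $\{\eps\leq\alpha'\}\subseteq\Omega$ on which
\begin{equation}\label{eq:lyap}
\tfrac12\psi\leq\tilde\psi\leq2\psi,\qquad \ddt\tilde\psi\leq-\tfrac12\mu^2\|\nabla\psi\|^2\leq-c\,\tilde\psi^{2\theta}.
\end{equation}
Choose $\alpha>0$ with $4|E|\alpha^{2a}<(\alpha')^{2a}$. Then a pure trajectory with $\eps(p(t_0))\leq\alpha$ never leaves this sublevel set.

We have $2\theta=3/2$ in case (B) and $2\theta=1$ in case (C). In case (A), we use $\tilde\psi^{2\theta}\geq\tilde\psi^2$. Since $\tilde\psi$ is comparable to $\eps^{2a}$, integration of \eqref{eq:lyap} gives \eqref{eq:rate}. For $z\leq1$, each of the three rate functions is bounded by a multiple of $\min\{z,t^{-1/6}\}$. This gives \eqref{eq:decay} after enlarging $K$.

It remains to prove convergence to a point. In case (C), the speed $\|\dot p\|\leq C\eps$ is integrable. Let $a\geq2$. Points of $Z$ are equilibria, so we may assume $\tilde\psi>0$. By \eqref{eq:lyap} and Proposition~\ref{prop:gradient},
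\[
\ddt\tilde\psi^{1-\theta}\leq-c\|\nabla\psi\|,
\]
and so $\|\nabla\psi(p(t))\|$ is integrable over $[t_0,\infty)$. For a coordinate function $f$, Lemmas~\ref{lem:orders} and~\ref{lem:averaging} give
\[
\Bigl|\ddt\tilde f\Bigr|\leq C\bigl(\|\nabla\psi\|+\eps^{3a-2}\bigr)\leq C\|\nabla\psi\|,
\]
because $\eps^{3a-2}\leq\psi\leq\psi^\theta$. Thus $\tilde f(t,p(t))$ converges, and $\tilde f-f$ tends to zero along the trajectory. Hence $p(t)$ converges, and the limit lies in $Z$.\qed

\section{Global analysis of the closed-loop system}\label{sec:global}

\subsection{Choice of a matching design}

\begin{lemma}\label{lem:plan}
Let $x^0$ be a rational configuration in which not all agents have the same position, and let $\eta>0$. Then there is a plan for $G$ from $x^0$ to a configuration $y$ with pairwise distinct positions and $\eps(y)\leq\eta$.
\end{lemma}
\begin{proof}
All points chosen below are rational. Suppose that some position is occupied by several agents. Since $G$ is connected, one of them has a neighbor elsewhere, and we move it slightly to a free point. After finitely many such moves, all positions are distinct.

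Now any agent can be transferred to any free point. An agent of degree at least two has two neighbors at different positions, so it may move along any segment. An agent $j$ of degree one has a neighbor $i$ of degree at least two, because $N\geq3$. In this case, we first park $i$ at a free point off the segment that $j$ has to traverse. Then we move $j$, and then we return $i$.

Finally, choose $y$ so close to $Z$ that $\eps(y)\leq\eta$, with positions that are pairwise distinct and currently free. Transfer the agents one after another.
\end{proof}

Let $\alpha$ and $K$ be as in Proposition~\ref{prop:local}. We make the following choices in the order given.

First, choose $M\geq2$ so large that, with $\eta:=M^{-2}$,
\begin{equation}\label{eq:M}
(5+d_+)\eta+\frac{d_+}{M}<\alpha,\qquad
K(5+d_+)\eta\leq\frac{d_-}{M+1}-\frac{d_-}{2M},\qquad
K(M^{13}-1)^{-1/6}\leq\eta .
\end{equation}
Second, choose a list of edges of $G$ as required in a design. It exists because the line graph of $G$ is connected. By Lemma~\ref{lem:plan}, choose a plan $x$ with the required initial value and with $\eps(x(\ell))\leq\eta$. Third, choose a rational $\beta\in(0,1/12]$ with $\beta<\ell$ and
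\begin{equation}\label{eq:beta}
(3U+7+\ell)\beta\leq\min\{\eta,c_x/4\},\quad
(d_++2)\beta\leq\min\{1,c_x\},\quad
2K^2\beta\leq1,\quad 8U\beta\leq\alpha .
\end{equation}
Fourth, choose $\rho_*\leq\min\{1/8,\,\alpha/4,\,d_-/(2M)\}$ so small that $\|S_i\|\leq\beta$ whenever $\eps_i\leq\rho_*$. For thresholds $\rho\leq\rho_*$, we then have
\begin{equation}\label{eq:idle}
\|\dot p_i\|\leq\beta\qquad\text{whenever }W_i=0 .
\end{equation}
None of these choices involves the frames or the offsets.

A design is called \emph{matching} if it consists of $G$ and the above data, and if
\[
\|\hat B_i-B_i\|\leq\beta\qquad\text{and}\qquad|\hat\tau_i-\tau_i|\leq\beta\qquad\text{for all }i\in V.
\]
Matching designs exist for all frames and offsets. It is essential that the tolerance $\beta$ does not depend on the parameters $\rho,\delta,\Delta$ of the program.

\subsection{The effect of a matching program}

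Fix a program $m$ with a matching design and with parameters $\rho\leq\rho_*$, $\delta$ and $\Delta$. In this subsection, time is counted from $t_m$. The program time of each agent then differs from the true time by at most $\beta$. Starts and ends of stages, slots and steps refer to the true time. No other program is executed during $[0,T+\beta]$.

Call an edge $ij$ \emph{satisfied} if $|e_{ij}|<2\rho$. Call it \emph{violated} if $|e_{ij}|>2\rho+2\delta$ and $r_{ij}>2\delta$. Let $\mathcal{E}(\rho,\delta)$ be the set of configurations in which some edge is neither satisfied nor violated.

\begin{proposition}\label{prop:program}
If $p(0)\notin\mathcal{E}(\rho,\delta)$ and $\max_{i,j\in V}\|p_i(0)-p_j(0)\|\leq\Delta$, then $\eps(p(T+\beta))<\alpha$.
\end{proposition}

We first study a single slot. The follower $i$ keeps its distance to the runner $j$ almost constant, however far they travel and whatever their frames are.

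\begin{lemma}\label{lem:lock}
Suppose that the edge $(i,j)=(i_h,j_h)$ is violated at the start of slot $h$. Then $r_{ij}$ changes by less than $\delta$ during the slot, and $p_j$ is translated by $L_hB_j\hat B_j^{\top}w$.
\end{lemma}
\begin{proof}
As long as $r:=r_{ij}$ stays within $\delta$ of its initial value, we have $r\geq\delta$, $\sigma(e_{ij})=1$ and $\zeta_i=\zeta_j=0$. Since $2\beta<1$, the active interval of $j$ lies in the active interval of $i$, which lies in the slot. Outside the active interval of $i$, both agents are at rest. Inside it, the unit vector $\xi:=(p_i-p_j)/r$ satisfies
\[
\dot r=\bigl\langle\xi,\,4B_i\gamma(\kappa r)-\dot p_j\bigr\rangle,\qquad
\|\dot p_j\|\leq1,\qquad \|\dot\xi\|\leq5\sqrt n/\delta .
\]
Consider a subinterval of length at most $\delta/(20n)$ that starts at a time $t'$. On it, $\|\xi-\xi(t')\|\leq1/(4\sqrt n)$. The function $\vartheta\mapsto\langle\xi(t'),B_i\gamma(\vartheta)\rangle$ is odd and $2\pi$-periodic, with mean square $1/2$. It is therefore at least $1/\sqrt2$ at some $\vartheta_0$, and at most $-1/\sqrt2$ at $-\vartheta_0$. Since $\|\gamma\|\leq\sqrt n$, we obtain
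\[
\dot r\geq2\sqrt2-2>0\ \text{ if }\kappa r\equiv\vartheta_0,\qquad
\dot r\leq2-2\sqrt2<0\ \text{ if }\kappa r\equiv-\vartheta_0\pmod{2\pi}.
\]
So $r$ cannot cross a level of the first kind downwards, nor a level of the second kind upwards. Hence $|r-r(t')|\leq2\pi/\kappa$ on the subinterval.

At most $21n(L_h+4)/\delta$ such subintervals cover the active interval. Since $L_h\leq R$, the total change of $r$ is at most $42\pi\delta/200<\delta$. Thus $r$ never leaves the range assumed at the beginning. In particular, $\dot p_j=B_j\hat B_j^{\top}w$ for exactly $L_h$ time units, and $\dot p_j=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:program}]
First consider the solution with initial value $p(0)$ and with all $W_i$ replaced by zero. By \eqref{eq:gate}, both ends of an edge are at rest whenever $|e_{ij}|\geq\rho$. Thus $\max\{|e_{ij}|,\rho\}$ is constant for every edge. Satisfied edges remain satisfied, and violated edges keep their lengths. Since $\sigma(e_{ij})=0$ on satisfied edges, this solution coincides with the trajectory until a slot with a violated edge begins. We distinguish two cases.

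\emph{Case 1: all edges are satisfied at time $0$.} Then $\eps<2\rho$ until $1-\beta$ time units after the start of Stage~2. After $2\beta$ further time units, $\eps\leq2\rho+4U\beta\leq\alpha$. From then on, the trajectory is pure for at least $(\beta\rho)^{-6}$ time units. By \eqref{eq:decay} and \eqref{eq:beta}, it reaches $\eps\leq K\beta\rho\leq\rho/(2K)$. The pure trajectory from this state satisfies $\eps\leq\rho/2$ at all later times. By \eqref{eq:gate}, the remaining stages do not affect it. Hence $\eps(p(T+\beta))\leq\rho/2<\alpha$.

\emph{Case 2: some edge is violated at time $0$.} We follow the trajectory through the four stages.

\emph{Stages 1 and 2.} Since $U\leq1/\beta$, the diameter of the configuration at the start of slot $h$ is at most $\Delta_{h-1}$. By \eqref{eq:lengths},
\[
\Delta_{h-1}+T_*=\beta L_h\qquad\text{and}\qquad L_h\geq2/\beta .
\]
Suppose that the edge of slot $h$ is violated at the start of that slot, and let $o$ be the position of $j_h$ at that time. By Lemma~\ref{lem:lock}, agent $j_h$ ends the slot within $\beta L_h$ of $o+L_hw$, and agent $i_h$ ends it within $\Delta_{h-1}+\delta\leq\beta L_h$ of agent $j_h$. By \eqref{eq:idle}, every other agent moves by at most $\beta(L_h+4)\leq2\beta L_h$. At the end of the slot, therefore,
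\begin{equation}\label{eq:slot}
\|p_k-o-L_hw\|\leq3\beta L_h\ \text{ for }k\in\{i_h,j_h\},\qquad
\|p_k-o\|\leq3\beta L_h\ \text{ otherwise.}
\end{equation}
The next edge in the list has exactly one end in $\{i_h,j_h\}$. Its length is at least $(1-6\beta)L_h\geq1/\beta\geq d_++2$, so it is violated as well.

The list contains all edges. By induction, \eqref{eq:slot} holds for $h=H$. During Stage~2, each agent moves by at most $UT_*\leq U\beta R$. At the start of Stage~3, we thus have
\[
\|p_k-o-Rx_k(0)\|\leq(U+3)\beta R\qquad\text{for all }k\in V .
\]

\emph{Stage 3.} Let $s$ be the time since the start of the stage, and put $s_i:=\tau_i-\hat\tau_i\in[-\beta,\beta]$. For $s\in[\beta,R\ell-\beta]$, define
\[
g(s):=\max_{i}\bigl\|p_i-o-Rx_i\bigl((s+s_i)/R\bigr)\bigr\| .
\]
Then $g(\beta)\leq(2U+5)\beta R$. Suppose that $g(s)\leq c_xR/4$, and consider an agent $i$.
\begin{itemize}
\item If $i$ moves in the plan at time $(s+s_i)/R$, then it has a neighbor at true distance at least $c_xR/2-2\beta\geq d_++1$. So $\zeta_i=0$ and $\dot p_i=B_i\hat B_i^{\top}\dot x_i$, which differs from $\dot x_i$ by at most $\beta$.
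\item Otherwise $\dot x_i=0$ and $W_i=0$, and $\|\dot p_i\|\leq\beta$ by \eqref{eq:idle}.
\end{itemize}
Hence $g$ grows at a rate of at most $\beta$. By \eqref{eq:beta}, it stays below $(2U+5+\ell)\beta R<c_xR/4$. At the end of the stage, we obtain
\[
\|p_k-o-Rx_k(\ell)\|\leq(3U+7+\ell)\beta R\leq\eta R\qquad\text{for all }k\in V,
\]
and therefore $\eps(p/R)\leq3\eta$.

\emph{Stage 4.} We claim that
\begin{equation}\label{eq:step}
\eps(p/\lambda_k)\leq(4+d_+)\eta\ \text{ at the start of step }k,\qquad
\eps(p/\lambda_k)\leq2\eta\ \text{ at its end.}
\end{equation}
The first bound holds for $k=0$. Assume it for some $k$, and write $\lambda:=\lambda_k$. Within $\beta$ time units, any distance changes by at most $2U\beta\leq\eta$. So $\beta$ time units after the start of the step, all agents are in step $k$, and $\eps(p/\lambda)\leq(5+d_+)\eta<\alpha$.

From this time on, consider the solution $q$ of \eqref{eq:system} with the inputs $u_i=W_i$ of step $k$. The curve $s\mapsto q(\lambda s)/\lambda$ is a pure trajectory for the offsets $\tau_i/\lambda$. By \eqref{eq:decay}, it satisfies $\eps\leq K(5+d_+)\eta$. Using $\lambda\geq1+1/M$ and \eqref{eq:M}, we get for every edge
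\[
e_{ij}(q)\geq\lambda\Bigl(\bigl(1-\tfrac1\lambda\bigr)d_--K(5+d_+)\eta\Bigr)\geq\frac{d_-}{2M}\geq\rho .
\]
By \eqref{eq:gate}, $q$ coincides with the trajectory until $\beta$ time units before the end of the step. The elapsed rescaled time is at least $M^{13}-1$. So $\eps(p/\lambda)\leq\eta$ at that moment, by \eqref{eq:decay} and \eqref{eq:M}, and the second bound in \eqref{eq:step} follows.

If $k<J$, then $1\leq\lambda_k/\lambda_{k+1}\leq1+\eta$. At the end of step $k$, this gives
\[
\eps(p/\lambda_{k+1})\leq(1+\eta)\,2\eta+\eta d_+\leq(4+d_+)\eta .
\]
This proves \eqref{eq:step} by induction. Finally, $\lambda_J=1+1/M$ yields $\eps(p(T))\leq4\eta+d_+/M$. Hence $\eps(p(T+\beta))\leq5\eta+d_+/M<\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:gate}, a pure trajectory $q$ on an interval $[t',\infty)$ is a trajectory of the closed-loop system if
\begin{equation}\label{eq:undisturbed}
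\eps(q(t))\leq\rho_m/2\quad\text{whenever some agent executes program $m$ at a time }t\geq t'.
\end{equation}
If agent $i$ executes a program $m\geq2$ at time $t$, then the definition of $t_m$ gives
\begin{equation}\label{eq:wait}
t+\tau_i\geq t_{m-1}+T_{m-1}+m^7 .
\end{equation}
For both choices of thresholds, we also have
\begin{equation}\label{eq:large}
K(m^7/2)^{-1/6}\leq\rho_m/2\qquad\text{for all large }m .
\end{equation}

\emph{Part (a).} Let $q$ be the pure trajectory with $q(t_0)=p(t_0)$. In view of Proposition~\ref{prop:local}, it suffices to verify \eqref{eq:undisturbed} for $t'=t_0$. For constant thresholds, this follows from \eqref{eq:decay} with $\alpha_1:=\min\{\alpha,\rho/(2K)\}$. For vanishing thresholds and large $m$, \eqref{eq:wait} implies $t-t_0\geq m^7/2$, so \eqref{eq:decay} and \eqref{eq:large} apply. The finitely many remaining $m$ are covered by choosing $\alpha_1\leq\alpha$ so small that $K\alpha_1\leq\rho_m/2$ for each of them.

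\emph{Part (b).} Fix a matching design. Let $\mathcal{M}$ be the set of all sufficiently large $m$ at which this design occurs. This set is infinite, and $\rho_m\leq\rho_*$ for $m\in\mathcal{M}$. Put $t_m':=t_m+T_m+\beta$. Let $\mathcal{O}_m$ be the open set of initial configurations $p(t_0)$ for which $\eps(p(t_m'))<\alpha$.

We first show that trajectories from $\mathcal{O}_m$, $m\in\mathcal{M}$, converge. After time $t_m'$, only programs $k>m$ are executed. Since $m$ is large, \eqref{eq:wait} shows that program $k$ is executed only at times $t$ with $t-t_m'\geq k^7/2$. By \eqref{eq:decay} and \eqref{eq:large}, the pure trajectory through $p(t_m')$ satisfies \eqref{eq:undisturbed} with $t'=t_m'$. So the trajectory is pure from time $t_m'$ on, and Proposition~\ref{prop:local} applies.

It remains to show that $\mathcal{O}:=\bigcup_{m\in\mathcal{M}}\mathcal{O}_m$ has full measure. Fix a ball $\mathcal{B}\subseteq\R^{nN}$. In the following, $C$ does not depend on $m$. All speeds are at most $U$. For large $m$, every trajectory from $\mathcal{B}$ therefore satisfies $\|p_i(t_m)\|\leq mt_m/2$ for all $i$, and its diameter at time $t_m$ is at most $mt_m$. By Proposition~\ref{prop:program}, the flow from $t_0$ to $t_m$ maps $\mathcal{B}\setminus\mathcal{O}$ into
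\[
\mathcal{E}_m:=\mathcal{E}(\rho_m,\delta_m)\cap\bigl\{p\ \big|\ \|p_i\|\leq mt_m\text{ for all }i\bigr\}.
\]
Suppose that an edge $ij$ is neither satisfied nor violated. Then $p_i-p_j$ lies in a ball of radius $2\delta_m$, or in one of two spherical shells of thickness at most $2\delta_m$ and radius at most $d_++1$. Hence
\[
\operatorname{vol}\mathcal{E}_m\leq C\,\delta_m\,(mt_m)^{nN}.
\]

Up to time $t_m$, the search inputs of program $m$ vanish. Those of a program $k<m$ are Lipschitz in $p$ with constant $C\kappa_k$, because $\kappa_k\geq1/\delta_k$. The weights $\zeta_i$ of program $k\leq m$ have Lipschitz constant $C/\rho_k$. So the closed-loop vector field has Lipschitz constant $C\Gamma_m$ on $[t_0,t_m]$. By Gronwall's inequality, the backward flow from $t_m$ to $t_0$ has Lipschitz constant $\exp(C\Gamma_mt_m)$. Since $m\leq t_m$ and $\Gamma_m\geq1$, we conclude that
\[
\operatorname{vol}(\mathcal{B}\setminus\mathcal{O})\leq C\,\delta_m\,(mt_m)^{nN}\exp(C\Gamma_mt_m)\leq C\exp\bigl((C-m)\Gamma_mt_m\bigr)
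\]
for all large $m\in\mathcal{M}$. The right-hand side tends to zero. Thus $\mathcal{B}\setminus\mathcal{O}$ is a null set for every ball $\mathcal{B}$.\qed

\section{Comparison to related approaches}\label{sec:comparison}

We first show that three features of Theorem~\ref{thm:main} are forced by the problem: the exceptional set, the error bound in case (C), and the time dependence of the law. Part~(a) below is a topological obstruction of a familiar kind; compare \cite{Bhat} and the discussion in \cite{Chen}.

\begin{proposition}\label{prop:sharp}
Consider \eqref{eq:system} under a bounded feedback $u=F(t,p)$, possibly centralized, that vanishes on $Z$. Assume that $F$ is measurable in $t$, and locally Lipschitz in $p$ uniformly on bounded time intervals.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $Z$ is uniformly stable: for each $z>0$ there is $z'>0$ such that $\eps(p(t'))\leq z'$ at any time $t'$ implies $\eps(p(t))\leq z$ for all $t\geq t'$. Then, for every $t_0$, there is a solution starting at $t_0$ along which $\eps$ does not tend to zero.
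\item Suppose that $\|F(t,p)\|\leq C\eps(p)$ for small $\eps(p)$, and that $\eps(p(t))\leq K\ee^{-c(t-t_0)}\eps(p(t_0))$ for small $\eps(p(t_0))$. Then the error bound holds.
\item If $F$ does not depend on $t$ or on the frames, then $Z$ cannot be locally asymptotically stable for all frames.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Assume the contrary. Fix $q\in Z$ and an edge $ij$, and consider the initial configurations $(sQq_1,\ldots,sQq_N)$ with $s\in[0,1]$ and $Q\in\mathrm{O}(n)$. By compactness, continuous dependence and uniform stability, there is a time at which $\eps\leq d_{ij}/2$ for all of the corresponding solutions. The direction of $p_i-p_j$ at this time depends continuously on $(s,Q)$. It is constant for $s=0$. For $s=1$, it is the map
\[
\pi\colon\mathrm{O}(n)\to S^{n-1},\qquad Q\mapsto Q(q_i-q_j)/d_{ij}.
\]
So $\pi$ is null-homotopic. But $\pi$ is a fiber bundle, and lifting the homotopy deforms the identity of $\mathrm{O}(n)$ to a map into a single fiber. This is impossible, because a map of a closed manifold that is homotopic to the identity is surjective.

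(b) The solution has length at most $CK\eps(p(t_0))/c$, and its limit lies in $Z$.

(c) Replacing every $B_i$ by $-B_i$ reverses time. A solution that approaches $Z$ from outside then shows that $Z$ is unstable.
\end{proof}

With constant thresholds, our law satisfies the assumptions of (a). So ``almost every'' cannot be improved to ``every'' in that version of Theorem~\ref{thm:main}. In case (C), it also satisfies the assumptions of (b). Within this class of feedback laws, the error bound is therefore necessary and sufficient for exponential stabilization.

The main difference between our stabilizer and that of \cite{SS18} is the form of the averaged system. In \cite{SS18}, it is a gradient flow with agent-dependent weights that vanish on the target set. Here it is exactly the gradient flow of $\mu^2\sum e_{ij}^{2a}$. For $a=3$, the averaging remainder is of order $\psi^2$, which the \L{}ojasiewicz inequality dominates regardless of its exponent. This is why neither rigidity nor large frequencies are needed. For $a=1$, the argument carries the exponential stability results of \cite{SD17,GZE} for a single cost function over to agents with individual potentials.

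The almost global result in \cite{Chen} uses a time-invariant law with relative position measurements, and the one in \cite{Zhao} uses a planar dynamic controller. Theorem~\ref{thm:main} needs only distances and a clock, in any dimension. It does not answer the question of \cite{Chen} within the class of time-invariant laws.

\section{Conclusions and future work}\label{sec:conclusions}

Distance measurements and unsynchronized clocks suffice to stabilize any realizable set of positive edge lengths almost globally, on every connected graph with at least three vertices. The convergence can be made exponential under a linear error bound.

Our construction has clear limitations. The schedule is aperiodic, its start times grow extremely fast, and the agents may travel very far before they return. Some search is to be expected of a law that works for all graphs, since deciding whether given edge lengths are realizable is NP-hard \cite{Saxe}. We do not claim, however, that our waiting times are anywhere near optimal. The global analysis assumes exact measurements of unlimited range and clocks that run at the same rate, and it does not address collisions. We also do not know whether almost global convergence is possible with a periodic law, or whether the version without tuning can be made exponentially convergent.

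\end{document}
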